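\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\dx}{\,{\rm d}x}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Weighted Korn inequality]{A short proof of the weighted Korn inequality on John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of L\'opez Garc\'\i a's Korn inequality on bounded John domains, weighted by nonnegative powers of the distance to the boundary, with the same estimate of the constant. The passage from cubes to the whole domain takes two telescoping sums and H\"older's inequality. It uses no decomposition of functions, duality, interpolation or maximal operator.

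The tree of Whitney cubes that defines the constant is also obtained directly from the John condition, as a tree of cheapest paths.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain and let $1<p<\infty$. The differential matrix of a vector field $\uu$ is the sum of
\[
\varepsilon(\uu)=\tfrac12\left(D\uu+D\uu^T\right)\qquad\text{and}\qquad\eta(\uu)=\tfrac12\left(D\uu-D\uu^T\right).
\]
The second case of Korn's inequality, a basic estimate of linear elasticity, is
\begin{equation}\label{Korn}
\|D\uu\|_{L^p(\Omega)}\leq C\|\varepsilon(\uu)\|_{L^p(\Omega)}
\quad\text{for }\uu\in W^{1,p}(\Omega)^n\text{ with }\int_\Omega\eta(\uu)=0.
\end{equation}
It holds on cubes and, more generally, on domains that are star-shaped with respect to a ball \cite{R}. We are concerned with a much wider class. Write $\rho(x)=\dist(x,\partial\Omega)$. One calls $\Omega$ a {\it John domain}, with constant $c\geq1$ and center $x_0\in\Omega$, if from each $y\in\Omega$ there is a curve $\gamma:[0,l]\to\Omega$ to $x_0$, parameterized by arc length, along which
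\begin{equation}\label{John}
\tau\leq c\,\rho(\gamma(\tau)),\qquad 0\leq\tau\leq l.
\end{equation}

Korn inequalities on John domains were derived from the divergence equation in \cite{ADM}, from a decomposition of functions in \cite{DRS}, and from weighted Poincar\'e inequalities in \cite{JK}. L\'opez Garc\'\i a \cite{L} showed that the Whitney cubes of a John domain can be arranged in a tree so that, for some $K$, all the descendants of a cube $Q$ lie in the dilated cube $KQ$. He then proved the following quantitative result, \cite[Theorem 1.1]{L}. Our purpose is to give it a simpler proof.

\begin{theorem}\label{main}
Let $n\geq2$, $1<p<\infty$ and $\beta\geq0$. There is a constant $C=C(n,p,\beta)$ such that, on every bounded John domain $\Omega\subset\R^n$,
\begin{equation}\label{weighted Korn}
\left(\int_\Omega|D\uu|^p\rho^{p\beta}\dx\right)^{1/p}\leq C\,K^{n+\beta}\left(\int_\Omega|\varepsilon(\uu)|^p\rho^{p\beta}\dx\right)^{1/p}
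\end{equation}
whenever $\uu\in W^{1,p}(\Omega,\rho^\beta)^n$ and $\int_\Omega\eta(\uu)\rho^{p\beta}\dx=0$. Here $K$ is any constant with which $\Omega$ satisfies the Boman tree condition \eqref{tree}. Every bounded John domain has such a constant.
\end{theorem}

The proof in \cite{L} has an analytic part and a geometric part, and we replace both. We quote only the existence of Whitney decompositions and inequality \eqref{Korn} on a cube, which are also quoted there.

The analytic part of \cite{L} is a duality argument. It needs a density lemma, a decomposition of test functions into pieces of mean zero, and the weighted continuity of a Hardy type operator. We instead compare the mean rotations of $\uu$ on consecutive cubes and add up the differences. Chaining of this kind goes back to Boman \cite{Bom} and Bojarski \cite{Boj}, and the resulting sums are classically estimated by duality and the maximal theorem. Acosta and Ojea \cite{AO} used a discrete Hardy inequality instead, to prove Korn inequalities on cusps.

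The work closest to ours is that of Acosta, Drelichman, Dur\'an, L\'opez-Garc\'\i a and Ojea \cite{ADDLO} on fractional Korn inequalities. It extends the scheme of \cite{AO} to trees, and Section~\ref{sec John} follows the same scheme. Their Hardy inequality comes from a two-weight criterion of \cite{LO1}. On John domains that criterion is checked in \cite{LO2} by counting the ancestors and descendants of each size, which also reaches some negative $\beta$. For Theorem~\ref{main}, a comparison of volumes and a classical computation of a few lines (Lemma~\ref{Hardy}) suffice, and they produce exactly the factor $K^{n+\beta}$. Under the hypothesis of that lemma, a closely related Poincar\'e inequality on graphs is proved in \cite{LR} by decomposition, duality and interpolation.

The geometric part of \cite{L} is the construction of the tree. It starts from chains supplied by \cite{DRS} and merges them by an induction on scales, after Vasil'eva \cite{V}. The later papers \cite{LO2,LR,ADDLO} quote the outcome. We assign to each cube the cost $1/\text{diameter}$ and join it to the center by a cheapest chain. Shortest path trees are a standard device, but we have not seen this cost used for the purpose. The customary cost, $1$ per cube, corresponds to quasihyperbolic geodesics, which need not be John curves \cite{GHM}.

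Section~\ref{sec prelim} fixes the notation, Section~\ref{sec Hardy} contains the Hardy inequality, and Section~\ref{sec John} proves \eqref{weighted Korn}. The tree is constructed in the Appendix.

\section{Definitions and preliminaries}\label{sec prelim}

Matrices carry the Euclidean norm. For $E\subseteq\Omega$ we put
\[
\|f\|_{L^p(E,\rho^\beta)}=\left(\int_E|f|^p\rho^{p\beta}\dx\right)^{1/p}.
\]
The space $W^{1,p}(\Omega,\rho^\beta)$ consists of the functions that lie in $L^p(\Omega,\rho^\beta)$ together with their weak first derivatives. The letter $C$ stands for constants that depend only on $n$, $p$ and $\beta$. For a cube $Q$, we write $KQ$ for the concentric cube whose sides are $K$ times as long.

We use Korn's inequality on cubes \cite{R} in the following form. If $U$ is an open cube, $\vv\in W^{1,p}(U)^n$, and $A$ is the mean value of $\eta(\vv)$ on $U$, then
\begin{equation}\label{cube}
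\|D\vv-A\|_{L^p(U)}\leq C\|\varepsilon(\vv)\|_{L^p(U)}.
\end{equation}
This is \eqref{Korn} for the field $\vv(x)-Ax$. By scaling, one constant serves for all cubes.

A {\it rooted tree} is a countable set $\Gamma$ with a root $a$, in which every $t\neq a$ has a {\it parent} $t'$ and the sequence $t,t',t'',\dots$ reaches $a$. We write $t\preceq s$, or $s\succeq t$, if $t$ is one of $s,s',s'',\dots,a$.

\section{A Hardy inequality on general trees}\label{sec Hardy}

The next lemma is known. It is a tree version of the inequalities of Copson and Leindler \cite{Le}, and we prove it by the usual one-dimensional argument. Compare \cite{COV} for dyadic cubes and \cite[Lemma 2.10]{C} for an interval, and see \cite{ACLM} for a survey of Hardy inequalities on trees.

\begin{lemma}\label{Hardy}
Let $\Gamma$ be a rooted tree with weights $m_t>0$ such that $\sum_{s\succeq t}m_s\leq Mm_t$ for all $t\in\Gamma$. Given numbers $b_t\geq0$, set $S_s=\sum_{t\preceq s}b_t$. Then
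\[
\Big(\sum_{s\in\Gamma}m_sS_s^p\Big)^{1/p}\leq pM\Big(\sum_{t\in\Gamma}m_tb_t^p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that only finitely many $b_t$ are nonzero. Then $X:=\sum_sm_sS_s^p$ is finite, because $\sum_sm_s\leq Mm_a$. The mean value theorem gives $S_t^p-(S_t-b_t)^p\leq p\,b_tS_t^{p-1}$. Summed over $t\preceq s$, the left side telescopes to $S_s^p$. Hence
\[
X\leq p\sum_sm_s\sum_{t\preceq s}b_tS_t^{p-1}
=p\sum_tb_tS_t^{p-1}\sum_{s\succeq t}m_s
\leq pM\sum_tm_tb_tS_t^{p-1}.
\]
By H\"older's inequality the last sum is at most $\big(\sum_tm_tb_t^p\big)^{1/p}X^{1-1/p}$, and the lemma follows.
\end{proof}

\section{Korn inequality on John domains}\label{sec John}

Every bounded domain $\Omega$ has a {\it Whitney decomposition} \cite[Chapter VI]{S}. That is, it is the union of closed dyadic cubes $Q_t$, $t\in\Gamma$, with disjoint interiors, whose diameters $d_t$ satisfy $d_t\leq\dist(Q_t,\partial\Omega)\leq4d_t$. Two of these cubes are {\it $(n-1)$-neighbors} if their intersection has dimension $n-1$, in which case it is a face of the smaller one.

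Let $U_t$ be the interior of $2Q_t$. Its points are within distance $d_t/2$ of $Q_t$, so $U_t\subset\Omega$ and
\begin{equation}\label{W1}
d_t\leq\rho\leq5d_t\ \text{ on }Q_t,\qquad\qquad\tfrac12d_t\leq\rho\leq6d_t\ \text{ on }U_t.
\end{equation}
Thus the cubes $U_t$ that contain a given point have at most four different sizes, and at most $2^n$ of them have each size. Also, if $z\in Q_s\cap Q_t$, then $1/5\leq d_s/d_t\leq5$, and $U_s\cap U_t$ contains an open cube centered at $z$ as large as the smaller of $Q_s$ and $Q_t$. In summary,
\begin{equation}\label{W2}
\sum_{t\in\Gamma}\chi_{U_t}\leq2^{n+2},\qquad
|U_s\cap U_t|\geq5^{-n}\max\{|Q_s|,|Q_t|\}\ \text{ if }Q_s\cap Q_t\neq\emptyset.
\end{equation}

\begin{defi}[\cite{L}]
The domain $\Omega$ satisfies the {\it Boman tree condition} with constant $K$ if it has a Whitney decomposition indexed by a rooted tree $\Gamma$, such that $Q_t$ and $Q_{t'}$ are $(n-1)$-neighbors for all $t\neq a$, and
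\begin{equation}\label{tree}
Q_s\subseteq KQ_t\qquad\text{whenever }s\succeq t.
\end{equation}
\end{defi}

\begin{lemma}\label{existence}
A bounded John domain with constant $c$ satisfies the Boman tree condition with a constant $K$ that depends only on $n$ and $c$.
\end{lemma}

This lemma is the last assertion of Theorem~\ref{main} and is proved in the Appendix. The argument below applies to every tree as in the definition, however it was obtained.

\begin{proof}[Proof of Theorem \ref{main}]
Let $A_t$ be the mean value of $\eta(\uu)$ on $U_t$, and put
\[
e_t=|Q_t|^{-1/p}\|\varepsilon(\uu)\|_{L^p(U_t)}.
\]
By \eqref{W1} we have $\uu\in W^{1,p}(U_t)^n$, so \eqref{cube} gives
\begin{equation}\label{local}
\|D\uu-A_t\|_{L^p(U_t)}\leq C|Q_t|^{1/p}e_t.
\end{equation}
For $t\neq a$, the triangle inequality in $L^p(U_t\cap U_{t'})$, together with \eqref{local} and \eqref{W2}, shows that $|A_t-A_{t'}|\leq C(e_t+e_{t'})$. Adding these bounds along the path from $s$ to the root, and using \eqref{local} once more, we obtain
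\[
\|D\uu-A_a\|_{L^p(Q_s)}\leq C|Q_s|^{1/p}\sum_{t\preceq s}e_t.
\]
On $Q_s$ we have $\rho\leq5d_s\leq5Kd_t$ for every $t\preceq s$, by \eqref{W1} and \eqref{tree}. Since $\beta\geq0$, it follows that
\[
\|D\uu-A_a\|_{L^p(Q_s,\rho^\beta)}\leq CK^\beta|Q_s|^{1/p}\sum_{t\preceq s}d_t^\beta e_t.
\]
Take $p$-th powers and sum over $s$. By \eqref{tree} we have $\sum_{s\succeq t}|Q_s|\leq K^n|Q_t|$, so Lemma~\ref{Hardy} applies with $m_t=|Q_t|$, $M=K^n$ and $b_t=d_t^\beta e_t$. It yields
\begin{equation}\label{global}
\begin{split}
\|D\uu-A_a\|_{L^p(\Omega,\rho^\beta)}
&\leq CK^{n+\beta}\Big(\sum_{t\in\Gamma}d_t^{p\beta}\int_{U_t}|\varepsilon(\uu)|^p\dx\Big)^{1/p}\\
&\leq CK^{n+\beta}\|\varepsilon(\uu)\|_{L^p(\Omega,\rho^\beta)},
\end{split}
\end{equation}
where the last step uses $d_t\leq2\rho$ on $U_t$ and the overlap bound in \eqref{W2}.

It remains to remove $A_a$. By the hypothesis on $\eta(\uu)$, the matrix $A_a$ is the mean value of $A_a-\eta(\uu)$ with respect to the finite measure $\rho^{p\beta}\dx$ on $\Omega$. Moreover, $A_a-\eta(\uu)$ is the skew-symmetric part of $A_a-D\uu$. So H\"older's inequality gives
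\[
\|A_a\|_{L^p(\Omega,\rho^\beta)}\leq\|A_a-\eta(\uu)\|_{L^p(\Omega,\rho^\beta)}\leq\|A_a-D\uu\|_{L^p(\Omega,\rho^\beta)}.
\]
Therefore $\|D\uu\|_{L^p(\Omega,\rho^\beta)}$ is at most twice the left side of \eqref{global}, which proves \eqref{weighted Korn}.
\end{proof}

\appendix

\section{John condition implies Boman tree condition}

\begin{proof}[Proof of Lemma \ref{existence}]
Take any Whitney decomposition and a cube $Q_a$ that contains $x_0$. A {\it chain} is a finite sequence of Whitney cubes in which consecutive cubes are $(n-1)$-neighbors. Its {\it cost} is the sum of $1/d_r$ over all its cubes $Q_r$. Let $\Phi(t)$ be the least cost of a chain from $Q_t$ to $Q_a$. Such chains are found in Step 1, and the minimum is attained because all costs are positive integer multiples of $1/\max_rd_r$.

\smallskip
{\it Step 1. With $\lambda=5(c+1)$ and $L=(2\lambda\sqrt n)^{n+1}$, we have}
\begin{equation}\label{cost}
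1/d_t\leq\Phi(t)\leq L/d_t\qquad\text{for all }t\in\Gamma.
\end{equation}
The lower bound is the cost of $Q_t$ alone. For the upper bound, let $\gamma$ be a curve as in \eqref{John} from a point $y\in Q_t$ to $x_0$, and let $\mathcal F$ be the family of Whitney cubes that meet $\gamma$. If $Q_r$ meets $\gamma$ at $z$, then $|z-y|\leq c\rho(z)\leq5c\,d_r$ by \eqref{John} and \eqref{W1}. Hence
\[
Q_r\subseteq\overline B(y,\lambda d_r)\qquad\text{and}\qquad d_t\leq\rho(y)\leq\rho(z)+|z-y|\leq\lambda d_r.
\]
Comparing volumes, we see that $\mathcal F$ has at most $(2\lambda\sqrt n)^n$ cubes of each dyadic size, and none of diameter less than $d_t/\lambda$. So $\mathcal F$ is finite, and summing a geometric series gives
\[
\sum_{Q_r\in\mathcal F}\frac1{d_r}\leq(2\lambda\sqrt n)^n\,\frac{2\lambda}{d_t}\leq\frac L{d_t}.
\]

It now suffices to find a chain from $Q_t$ to $Q_a$ in $\mathcal F$, since loops can be deleted. As $\gamma$ is connected and the cubes are closed, we can pass from $Q_t$ to $Q_a$ through cubes each of which shares a point of $\gamma$ with the next. Two cubes that share a point $z$ are in turn linked by a chain of cubes containing $z$. To see this, split a sufficiently small cube centered at $z$ into its $2^n$ orthants. Each orthant lies in a Whitney cube containing $z$, each such cube contains an orthant, and orthants with a common face lie in the same cube or in $(n-1)$-neighbors. This proves \eqref{cost}.

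\smallskip
{\it Step 2. The tree.} For $t\neq a$, choose a cheapest chain from $Q_t$ to $Q_a$ and let $Q_{t'}$ be its second cube. By minimality and \eqref{cost},
\[
\Phi(t')=\Phi(t)-1/d_t\leq\theta\,\Phi(t),\qquad\text{where }\theta=1-1/L.
\]
Since $\Phi\geq1/d_a$, the sequence $t,t',t'',\dots$ must reach $a$, so $\Gamma$ is a rooted tree. If $r\succeq t$ is $j$ steps away from $t$, then
\[
1/d_t\leq\Phi(t)\leq\theta^j\Phi(r)\leq\theta^jL/d_r,\qquad\text{that is,}\qquad d_r\leq L\theta^jd_t.
\]
Thus, for any $s\succeq t$, the side lengths of the cubes on the path from $t$ to $s$ add up to at most $L\sum_{j\geq0}\theta^j=L^2$ times the side length of $Q_t$. Consecutive cubes on this path touch, so \eqref{tree} holds with $K=2L^2$.
\end{proof}

\end{document}
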